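\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ph}{\operatorname{ph}}
\newtheorem{thm0}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{\bf A Short Determination of the Homotopy Groups of the
Suspended Quaternionic Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of Yang, Mukai and Wu that lists the
$2,3$-primary components of $\pi_{r+k}(\Sigma^k\HP^2)$ for $7\le r\le15$ and
$k\ge0$. One exact sequence covers both primes and all $k\ge1$. Its extension
problems are solved by the Chern character of the Hopf bundle over $\HP^3$, one
congruence for the Adams operation $\psi^5$, and the EHP sequence. The proof
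evaluates no Toda bracket and assumes no stable homotopy group of $\HP^2$. As
an application we recover the properties of the suspended Hopf map
$S^{11}\to\HP^2$.

\section{Introduction}

To pass from the homotopy groups of spheres to those of a two-cell complex, one
must identify certain relative groups and then solve extension problems. The
classical tools are the Blakers--Massey theorem, the EHP sequence \cite{GW} and
Toda's composition methods \cite{Toda}. Gray \cite{Gray} described the fibre of
the pinch map by a relative James construction. His method has recently been
carried to higher dimensions by Zhu and Jin \cite{ZJ} and by Zhu \cite{Zhu}.

For the quaternionic projective plane, stable groups were computed by
Liulevicius \cite{Liu} and by Mukai (see the references in \cite{YMW}). Yang,
Mukai and Wu \cite{YMW} determined the groups in the table below, including the
unstable ones. Their proof, the only one we know, treats the primes $2$ and $3$
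separately. It settles the main extensions by Toda brackets, and at the prime
$2$ it takes the earlier stable computations as input. We give a simpler proof
of the whole table.

\begin{thm0}[{\cite[Theorem 1]{YMW}}]\label{main}
For $7\le r\le15$ and $k\ge0$, the quotient of $\pi_{r+k}(\Sigma^k\HP^2)$ by
its torsion of order prime to $6$ is as follows.
\end{thm0}

\begin{center}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
r\backslash k&0&1&2&3&4&5&6&7&8&\ge9\\\hline
7&4+3&0&-&&&&&&&\\
8&2&\infty&-&&&&&&&\\
9&2&0&\infty&2&-&&&&&\\
10&3&0&2&-&&&&&&\\
11&\infty+3&8+9&8+2+9&8+4+9&\infty+8+4+9&16+4+9&-&&&\\
12&2^2&\infty+2&2^2&2^3&2^4&2^3&2^2&-&&\\
13&2^3&2^3&\infty+2^2&2^3&2^4&2^3&\infty+2^2&2^2&-&\\
14&8+4+2+3^2&2^2+3&2^2+3&\infty+2+3&2^2+3&2^2+3&2^2+3&2^2+3&2+3&-\\
15&4+2^2+3&16+8+9+3&16+2^2+9&16+2^2+27&\infty+16+2+27&32+27&64+27&128+27&
\infty+128+27&128+27\\\hline
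\end{array}$}
\end{center}

\noindent In all tables, $m^j$ stands for $(\Z/m)^j$, $\infty$ for a free
summand of rank one, $0$ for the trivial group and $+$ for direct sum. A dash
means that the preceding entry repeats to the end of the row.

The main simplification is that the extensions are settled a row at a time. In
row $11$, the Chern character shows that the Hopf map has the largest possible
order when $k=1$, and the rest of the row follows. In row $15$, the identity
$5^6-1=72\cdot217$ forces an element that is nonzero on the top cell to have the
largest possible order, at both primes and for every $k\ge1$.

We take the groups of spheres from Toda, as \cite{YMW} does, and the
$e$-invariants of the stable $3$- and $7$-stems from Adams \cite{Adams}. No
result of \cite{YMW} is used, but several ideas come from there: working with
the fibre of the pinch map, splitting its groups by suspension when $k=2$,
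bounding orders after stabilization, and using the Hopf map at the prime $3$.
Lemma~\ref{fibre} is a special case of Gray's theorem, for which we include a
direct proof. The number $360$ in Lemma~\ref{hopf} is classical \cite{Segal}.
Lemma~\ref{psi} applies Adams's method to a three-cell complex; see \cite{HK}
for another use of $e$-invariants of complexes with even cells.

\section{Preliminaries}

\subsection{Notations and basic facts}

Let $\Lambda$ be the ring of fractions with denominator prime to $6$. From now
on all homotopy groups are tensored with $\Lambda$; spaces are not localized.
The torsion of such a group is the $2,3$-torsion of the original group. We
write $\pi_j^S$ for the stable $j$-stem, which is zero for $j<0$.

Except in Section~\ref{kzero}, we put
\[
n=k+4\ge5,\qquad s=r-4\le11,\qquad
X_n=\Sigma^k\HP^2=S^n\cup_{\theta_n}e^{n+4}.
\]
Thus we must compute $\pi_{n+s}(X_n)$ for $3\le s\le11$. The attaching map
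$\theta_n$ is a suspension and generates $\pi_{n+3}(S^n)\cong\Z/24$. Let
$p:X_n\to S^{n+4}$ be the pinch map, and let $h:S^{11}\to\HP^2$ be the Hopf map,
whose cofibre is $\HP^3$.

We use two general theorems \cite[Chapters VII and XII]{GW}.
\begin{itemize}
\item[(BM)] If $C=S^n\cup_w e^{m+1}$ with $m>n$, then
$\pi_j(C,S^n)\cong\pi_{j-1}(S^m)$ for $j\le m+n-2$, and the boundary map to
$\pi_{j-1}(S^n)$ becomes $w_*$.
\item[(EHP)] If $Y$ is $(m-1)$-connected, $m\ge2$ and $q\le3m-2$, there is an
exact sequence
\[
\pi_q(Y)\xrightarrow{\Sigma}\pi_{q+1}(\Sigma Y)\to\pi_{q+1}(\Sigma Y\wedge Y)
\xrightarrow{P}\pi_{q-1}(Y)\xrightarrow{\Sigma}\pi_q(\Sigma Y).
\]
For $Y=S^m$ one has $P(\Sigma^2\gamma)=\pm[\iota_m,\iota_m]\circ\gamma$.
\end{itemize}

\subsection{The homotopy groups of spheres}

The groups $\pi_{n+s}(S^n)$ are as follows \cite[Chapter XIV]{Toda}.
\[
\begin{array}{|c|ccccccccc|}\hline
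s\backslash n&5&6&7&8&9&10&11&12&\ge13\\\hline
3&24&-&&&&&&&\\
4&2&0&-&&&&&&\\
5&2&\infty&0&-&&&&&\\
6&2&-&&&&&&&\\
7&6&12&24&\infty+24&48&-&&&\\
8&2&24+2&2^3&2^4&2^3&2^2&-&&\\
9&2^3&2^3&2^4&2^5&2^4&\infty+2^3&2^3&-&\\
10&72+2&72+2&24+2&24^2+2&24+2&12+2&6+2&6&-\\
11&72+2^2&72+4&72+2&72+2&72+2&72&72&\infty+72&72\\\hline
\end{array}
\]
We need these facts about Toda's generators \cite[Chapter V, Theorems 7.1--7.4,
(7.17)--(7.19), (7.22), Lemma 13.8, Theorem 13.9]{Toda}.
\begin{itemize}
\item[(T1)] The groups $\pi_9(S^5)$, $\pi_{10}(S^5)$, $\pi_{n+6}(S^n)$ are
generated by $\nu_5\eta_8$, $\nu_5\eta_8^2$, $\nu_n^2$ respectively, and
$\nu_n^3$ generates a summand $\Z/2$ of $\pi_{n+9}(S^n)$. The stem $\pi_7^S$ is
generated by $\sigma$ and $\alpha_2$. The group $\pi_{n+12}(S^{n+4})$ is
generated by $\bar\nu_{n+4}$, $\varepsilon_{n+4}$ and, if $n=5$,
$\sigma_9\eta_{16}$; these are all suspensions.
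\item[(T2)] For $n\ne8$, the $2$-component of $\pi_{n+10}(S^n)$ is the direct
sum of $\Z/2\{\eta_n\mu_{n+1}\}$ and a cyclic group. The latter is generated by
$\nu_n\sigma_{n+3}$ for $n\le7$ and by $\sigma_n\nu_{n+7}$ for $n\ge9$. For
$n\ge9$, $\nu_n\sigma_{n+3}$ is an odd multiple of $2\sigma_n\nu_{n+7}$. For
$n\ne8$, the $3$-component is generated by $\beta_1(n)$, and
$\alpha_1(n)\alpha_2(n+3)=-3\beta_1(n)$.
\item[(T3)] The groups $\pi_{n+11}(S^n)$ have summands $\Z/72$ on which $\Sigma$
is an isomorphism. A complement is generated by $\nu_5\bar\nu_8$ and
$\nu_5\varepsilon_8$ for $n=5$, and by $\bar\nu_n\nu_{n+8}$ for $6\le n\le9$.
Moreover $\nu_6\bar\nu_9=\nu_6\varepsilon_9=2\bar\nu_6\nu_{14}$.
\item[(T4)] The map $\Sigma:\pi_{2n+2}(S^n)\to\pi_{2n+3}(S^{n+1})$ is injective
for $n=5,7$ and surjective for $n=8$. Its kernel is $2\pi_{14}(S^6)$ for $n=6$,
and is generated by $\bar\nu_9\nu_{17}$ for $n=9$.
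\end{itemize}

\subsection{An extension problem}

\begin{lem}\label{ext}
Let $\ell$ be a prime and let $0\to\Z/\ell^a\oplus R\to G\to\Z/\ell^b\to0$ be an
exact sequence of finite abelian groups with $\ell^aR=0$. If a lift $x\in G$ of
a generator has order at least $\ell^{a+b}$, then
$G\cong\Z/\ell^{a+b}\oplus R$.
\end{lem}

\begin{proof}
An element of maximal order in a finite abelian $\ell$-group generates a direct
summand. This applies to $x$ in $G$, and to $\ell^bx$ in
$A=\Z/\ell^a\oplus R$. Hence
$G/\langle x\rangle\cong A/\langle\ell^bx\rangle\cong R$.
\end{proof}

\section{On the fibre of the pinch map}

Let $F$ be the homotopy fibre of $p$, let $i:S^n\to F$ be the inclusion, and let
$\partial$ be the connecting homomorphism. For $\gamma\in\pi_*(S^{n+3})$, the
cone on $\gamma$ followed by the characteristic map of $e^{n+4}$ is a relative
class with boundary $\theta_n\gamma$ and projection $\Sigma\gamma$. Hence, up to
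sign,
\begin{equation}\label{bdry}
\partial(\Sigma\gamma)=i\circ\theta_n\circ\gamma .
\end{equation}
Put
\[
w=[\iota_n,\theta_n]=\pm[\iota_n,\iota_n]\circ\theta_{2n-1}\in\pi_{2n+2}(S^n),
\qquad C=S^n\cup_we^{2n+3}.
\]

\begin{lem}\label{fibre}
The map $i$ extends to a $(3n+5)$-connected map $C\to F$.
\end{lem}

\begin{proof}
Restrict the action of $\Omega S^{n+4}$ on $F$ to a map $S^{n+3}\times F\to F$.
Let $\tau:H_j(F)\to H_{j+n+3}(F)$ be the resulting multiplication by
$[S^{n+3}]$. This is the map in the Wang sequence of $F\to X_n\to S^{n+4}$
\cite[Chapter VII]{GW}. Since $p$ has degree one on the top cell, that sequence
shows that $\widetilde H_*(F)$ is free on the classes $\tau^m[S^n]$, $m\ge0$.
Their degrees are $n,\ 2n+3,\ 3n+6,\dots$.

By \eqref{bdry}, the further restriction $S^{n+3}\times S^n\to F$ is
$(\pm i\theta_n,i)$ on the wedge. It therefore factors up to homotopy through
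the pushout of $S^{n+3}\times S^n\leftarrow S^{n+3}\vee S^n\to S^n$, which is
$C$. The two cells of $C$ go to $[S^n]$ and $\pm\tau[S^n]$. Both spaces are
simply connected, so Whitehead's theorem applies.
\end{proof}

Define $P_s=\pi_{n+s}(S^n)/\,w\circ\pi_{n+s}(S^{2n+2})$. By (EHP), $w$ generates
the kernel in (T4); in particular $w=0$ for $n=5,7$. Also $w\eta=0$, because
$\pi_4^S=0$. So $P_s=\pi_{n+s}(S^n)$ for $s\le11$, with four exceptions:
\begin{equation}\label{four}
\begin{aligned}
&n=6:\ P_8\cong(\Z/2)^2,&\qquad&n=8:\ \Sigma:P_{10}\xrightarrow{\cong}\pi_{19}(S^9),\\
&n=9:\ P_{11}\cong\Z/72,&&n=6:\ \Sigma:P_{11}\xrightarrow{\cong}\pi_{18}(S^7).
\end{aligned}
\end{equation}
The first three follow from (T4). For the last, $w\circ\pi_{17}(S^{14})$
contains $2\bar\nu_6\nu_{14}$ and suspends to zero. By (T3), $\Sigma$ is
surjective on $\pi_{17}(S^6)$ with kernel generated by this element.

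\begin{pro}\label{piF}
For $s\le11$ we have $\pi_{n+s}(F)\cong P_s\oplus\pi^S_{s-n-3}$, where the first
summand is the image of $i_*$.
\end{pro}

\begin{proof}
By Lemma~\ref{fibre} we may replace $F$ by $C$. For $n=5,7$ we have
$C\simeq S^n\vee S^{2n+3}$. This has the homotopy groups of
$S^n\times S^{2n+3}$ up to degree $3n+1\ge n+11$, as required.

For $n\ge6$ we have $n+12\le3n$, so (BM) gives an exact sequence
\[
0\to P_s\to\pi_{n+s}(C)\to
\ker\bigl(w_*:\pi_{n+s-1}(S^{2n+2})\to\pi_{n+s-1}(S^n)\bigr)\to0 .
\]
Here $s-n-3\le2$. Since $w$ has finite order and $w\eta=0$, the kernel is
isomorphic to $\pi^S_{s-n-3}$. It is zero or free for $s\le n+3$, and then the
sequence splits.

There remain $n=6$ and $s=10,11$, where the kernel is $\Z/2$. As $\Sigma w=0$,
the space $\Sigma C$ retracts onto $S^7$. Hence $\Sigma:P_s\to\pi_{7+s}(S^7)$
extends over $\pi_{6+s}(C)$. By (T2) and \eqref{four}, this map on $P_s$ is an
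isomorphism of $2$-components, so the sequence splits.
\end{proof}

\section{Main tools}

\subsection{The cokernels and kernels}

For $s\le11$, every element of $\pi_{n+s+1}(S^{n+4})$ is a suspension. This
follows from Freudenthal's theorem, or from (T1) if $(n,s)=(5,11)$. By
\eqref{bdry}, the connecting map is thus a homomorphism
$\partial_s:\pi_{n+s+1}(S^{n+4})\to P_s$. Proposition~\ref{piF} now gives the
exact sequence
\begin{equation}\label{short}
0\to A_s\to\pi_{n+s}(X_n)\xrightarrow{p_*}K_s\to0,
\end{equation}
where
\[
A_s=\operatorname{coker}\partial_s\oplus\pi^S_{s-n-3},\qquad
K_s=\ker\partial_{s-1}\subseteq\pi^S_{s-4}.
\]

\begin{pro}\label{AK}
We have $A_3=A_4=A_6=0$, $K_3=K_8=K_9=K_{10}=0$, $K_4\cong\Lambda$ and
$K_7=2\pi_3^S\cong\Z/12$. The groups $K_5$ and $K_6$ are $0$ for $n=5$ and
$\Z/2$ for $n\ge6$. The other groups are as follows, with the summand
$\pi^S_{s-n-3}$ in square brackets.
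\end{pro}

\begin{center}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|ccccccccc|}\hline
n&5&6&7&8&9&10&11&12&\ge13\\\hline
A_5&0&\infty&0&-&&&&&\\
A_7&6&12&24&\infty+24&48&-&&&\\
A_8&2+[\infty]&2^2&2^3&2^4&2^3&2^2&-&&\\
A_9&2^2+[2]&2^2+[\infty]&2^3&2^4&2^3&\infty+2^2&2^2&-&\\
A_{10}&6+[2]&6+[2]&6+[\infty]&6+2&6+2&6+2&6+2&6&-\\
A_{11}&72+[24]&72+2+[2]&72+2+[2]&72+2+[\infty]&72&72&72&\infty+72&72\\
K_{11}&2&2&6&12&12&24&48&-&\\\hline
\end{array}$}
\end{center}

\begin{proof}
We have $\nu_n=\theta_n\circ m\iota_{n+3}$ for an odd integer $m$, so
$m\,\partial_s(\Sigma\gamma)=\pm\nu_n\gamma$. Thus, up to a unit, $\partial_s$
is composition with $\nu_n$ at the prime $2$. Likewise it is composition with
$\alpha_1(n)$ at the prime $3$. We list the maps.
\begin{itemize}
\item $\partial_2$, $\partial_7$ and $\partial_8$ have zero domain.
\item $\partial_3:\Lambda\to\Z/24$ is surjective.
\item $\partial_4$ and $\partial_5$ have domain $\Z/2$. They are isomorphisms
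for $n=5$ by (T1). They vanish for $n\ge6$, since their targets are then
torsion-free.
\item $\partial_6:\Z/24\to\Z/2$ is surjective, and $\partial_9$ maps
$\pi_6^S\cong\Z/2$ onto a summand $\Z/2$, by (T1).
\item $\partial_{10}$ has domain $\Z/48$. For $n\ne8$, its image is generated by
$\nu_n\sigma_{n+3}$ and $3\beta_1(n)$, by (T2). For $n=8$, \eqref{four}
identifies it with the map for $n=9$. So the image has order $24,24,8,4,4,2$ for
$n=5,\dots,10$, and is zero for $n\ge11$. The cokernel is $\Z/6\oplus\Z/2$ for
$8\le n\le11$, and $\Z/6$ otherwise.
\item $\partial_{11}$ vanishes for $n\ge6$, by (T1), (T3) and \eqref{four}. For
$n=5$, its image contains $\nu_5\bar\nu_8$ and $\nu_5\varepsilon_8$. The image
is stably trivial, being so for $n=6$, and hence meets the summand $\Z/72$
trivially. The cokernel is therefore $\Z/72$.
\end{itemize}
The proposition follows from this list, \eqref{four} and the table of
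$\pi_{n+s}(S^n)$.
\end{proof}

\subsection{Two lower bounds for orders}\label{orders}

In this subsection we work with integral homotopy classes. Write $\ph$ for the
Chern character of the complexification of a real class. By Bott periodicity,
$\ch$ maps $\widetilde K(S^{2q})$ isomorphically onto $H^{2q}(S^{2q};\Z)$. The
map $\ph$ sends $\widetilde{KO}(S^{4q})$ isomorphically onto
$H^{4q}(S^{4q};\Z)$ for $q$ even, and onto $2H^{4q}(S^{4q};\Z)$ for $q$ odd.

Both bounds use the following observation. If $f$ attaches the top cell of a
complex $Y$ and $tf=0$, then some map from a sphere to $Y$ has degree $t$ on
that cell, and we may pull $K$-theory classes back along it.

\begin{lem}\label{hopf}
If $t\,\Sigma^kh=0$ for some $k\ge0$, then $360$ divides $t$.
\end{lem}

\begin{proof}
Suspending once more if necessary, we may assume that $k$ is even. Regard the
tautological quaternionic line bundle over $\HP^3$ as a complex bundle. It pulls
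back to $L\oplus\overline L$ over $\mathbb{C}P^7$, where $L$ is the tautological
complex line bundle. Its reduced Chern character is therefore
\[
2\cosh\sqrt u-2=u+\frac{u^2}{12}+\frac{u^3}{360},
\]
where $u$ generates $H^4(\HP^3;\Z)$. Suspend this class to $\Sigma^k\HP^3$ and
pull it back to $S^{12+k}$. This gives $t/360\in\Z$.
\end{proof}

We use the following form of Adams's results \cite[Section 7]{Adams}. A
generator of $\widetilde{KO}(S^{8m})$ extends over the cone of a map
$g\in\pi_3^S$ with character $x+2\lambda y$, where $x,y$ are the classes of the
two cells. The assignment $g\mapsto\lambda\bmod1$ is an injective homomorphism
$e'_{\mathbb R}:\pi_3^S\to\mathbb{Q}/\Z$. Similarly, a generator of
$\widetilde K(S^{2q})$ extends over the cone of $g\in\pi_7^S$ with character
$y+\lambda'z$. The assignment $g\mapsto\lambda'\bmod1$ is an injective
homomorphism $e_{\mathbb C}:\pi_7^S\to\mathbb{Q}/\Z$.

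\begin{lem}\label{psi}
Let $\ell^a$ be $2^3$ or $3^2$. Suppose that $f\in\pi_{n+11}(X_n)$ and that
$pf\in\pi_7^S$ has order $\ell^b>1$. If $tf=0$, then $\ell^{a+b}$ divides $t$.
\end{lem}

\begin{proof}
After suspending we may assume that $n=8m$. Let $x,y,z$ be the cohomology
classes of the cells of $Y=X_n\cup_fe^{n+12}$, in degrees $8m$, $8m+4$, $8m+12$.
Since $\widetilde{KO}(S^{4q-1})=0$ for all $q$, the group $\widetilde{KO}(Y)$
has a basis $\xi_1,\xi_2,\xi_3$, one element for each cell, with
\[
\ph\xi_1=x+2\lambda y+2cz,\qquad \ph\xi_2=2y+2\lambda'z,\qquad \ph\xi_3=2z .
\]
Here $\lambda\equiv e'_{\mathbb R}(\theta_n)$, so $24\lambda$ is an integer
prime to $6$. We choose $\xi_2$ to be the realification of a complex class from
$Y/S^n$, which is the cone of $pf$. All cells have dimension divisible by $4$,
so realification doubles the character. Hence
$\lambda'\equiv e_{\mathbb C}(pf)$, and $\lambda'$ has denominator $\ell^b$.

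The operation $\psi^5$ multiplies the component of the character in degree $2q$
by $5^q$. Therefore
\[
\psi^5\xi_1-5^{4m}\xi_1
=5^{4m}\Bigl(24\lambda\,\xi_2+\bigl((5^6-1)c-24\lambda\lambda'\bigr)\xi_3\Bigr).
\]
The coefficient of $\xi_3$ is an integer, and $5^6-1=72\cdot217$, so
\[
72\cdot217\,c\equiv24\lambda\cdot\lambda'\pmod{\Z[1/5]}.
\]
Thus $\ell^{a+b}$ divides the denominator of $c$. If $tf=0$, pulling $\xi_1$
back to $S^{8m+12}$ gives $2ct\in2\Z$. The lemma follows.
\end{proof}

\subsection{The torsion of three infinite groups}

\begin{lem}\label{tors}
For $(n,s)=(6,5)$, $(8,11)$ and $(12,11)$, the torsion subgroup of
$\pi_{n+s}(X_n)$ is $\Sigma\pi_{n+s-1}(X_{n-1})$.
\end{lem}

\begin{proof}
In each case $\pi_{n+s-1}(X_{n-1})$ is finite by Proposition~\ref{AK}, and
$n+s-1\le3(n-1)-2$. By (EHP), it suffices to show that $\pi_{n+s}(W)$ is
torsion-free, where $W=\Sigma X_{n-1}\wedge X_{n-1}$.

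For $n=6$ and $n=12$ we have $n+s=2n-1$. This is the dimension of the bottom
cell of $W$, so the group is $\Lambda$. For $n=8$, the $22$-skeleton of $W$ is
$S^{15}$ with two $19$-cells, each attached by $\pm\theta_{15}$. It is homotopy
equivalent to $X_{15}\vee S^{19}$. Since $A_4=0$ and $K_4\cong\Lambda$, we get
$\pi_{19}(W)\cong\Lambda^2$.
\end{proof}

\section{$\pi_{r+k}(\Sigma^k\HP^2)$ at the primes $2$ and $3$}

We now prove Theorem~\ref{main}. Recall that $r=s+4$ and $k=n-4$.

\subsection{Determination of the column $k=0$}\label{kzero}

The fibre inclusion in $S^3\to S^{11}\to\HP^2$ is null-homotopic, so
$\pi_r(\HP^2)\cong\pi_r(S^{11})\oplus\pi_{r-1}(S^3)$. The two summands are as
follows \cite[Chapter XIV]{Toda}.
\[
\begin{array}{|c|ccccccccc|}\hline
r&7&8&9&10&11&12&13&14&15\\\hline
\pi_r(S^{11})&0&0&0&0&\infty&2&2&24&0\\
\pi_{r-1}(S^3)&12&2&2&3&3&2&2^2&12+2&12+2^2\\\hline
\end{array}
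\]
Their sums give the first column. From now on $k\ge1$.

\subsection{Determination of the rows $r\ne11,15$}

If $s\ne7,11$ and $(n,s)\ne(6,5)$, then one end of \eqref{short} is zero, and
Proposition~\ref{AK} gives the group. The remaining group $\pi_{11}(X_6)$ has
rank one. It is torsion-free by Lemma~\ref{tors}, since $\pi_{10}(X_5)=0$. Hence
it is $\Lambda$.

\subsection{Determination of the row $r=11$}\label{eleven}

Put $h_n=\Sigma^{n-4}h$. By \eqref{short}, the group $\pi_{12}(X_5)$ has order
$6\cdot12=72$. By Lemma~\ref{hopf} it is cyclic, generated by $h_5$. For every
$n$, the same lemma then shows that $h_n$ has order exactly $72$. Moreover
$p_*h_n$, being the suspension of $p_*h_5$, generates $K_7\cong\Z/12$. Thus
$12h_n$ is an element of order $6$ in $A_7$.

The torsion of $A_7$ is cyclic of order $6m$, where $m=1,2,4,4,8$ for
$n=5,6,7,8,{\ge9}$. Choose its generator $g$ so that $12h_n=mg$. The torsion of
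$\pi_{n+7}(X_n)$ is then
\[
\langle g,h_n\mid 6mg=0,\ 12h_n=mg\rangle\cong\Z/d\oplus\Z/(72m/d),
\qquad d=\gcd(m,12).
\]
For $m=1,2,4,8$ this is $72$, $72+2$, $72+4$, $144+4$ respectively. There is a
free summand, of rank one, exactly when $n=8$. This is row $11$.

\subsection{Determination of the row $r=15$}

Let $T_n$ be the torsion subgroup of $\pi_{n+11}(X_n)$. For $n\ne8,12$ it is the
whole group, so $p_*T_n=K_{11}$. For $n=8,12$ the group has rank one, and
Lemma~\ref{tors} shows that $p_*T_n=p_*T_{n-1}$ in $\pi_7^S$. Hence
\eqref{short} restricts to an exact sequence
\[
0\to\Z/72\oplus R_n\to T_n\xrightarrow{p_*}\Z/d_n\to0,
\qquad
\begin{array}{|c|ccccccc|}\hline
n&5&6&7&8&9&10&\ge11\\\hline
R_n&24&2^2&2^2&2&0&0&0\\
d_n&2&2&6&6&12&24&48\\\hline
\end{array}
\]
Fix $\ell\in\{2,3\}$, and let $\ell^a$ and $\ell^b$ be the $\ell$-parts of $72$
and $d_n$. If $b=0$, there is no extension problem at $\ell$. If $b>0$, then by
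Lemma~\ref{psi} an $\ell$-primary lift of a generator of $\Z/\ell^b$ has order
at least $\ell^{a+b}$. Since $72R_n=0$, Lemma~\ref{ext} applies. So for every
$n\ge5$,
\[
T_n\cong\Z/(72\,d_n)\oplus R_n .
\]
Adding the free summand for $n=8,12$ gives row $15$. This completes the proof of
Theorem~\ref{main}.\hfill$\Box$

\section{Applications}

Section~\ref{eleven} also gives the facts about the Hopf map used in
\cite{YMW}. Part (1) below is Theorem~2 there. Part (2) is the computation from
which that paper deduces its $3$-local classification and decomposition
theorems; we do not repeat those deductions.

\begin{cor}
\begin{itemize}
\item[\rm(1)] At the prime $2$, the class $\Sigma h$ generates
$\pi_{12}(\Sigma\HP^2)\cong\Z/8$. It lies in $\{j,\nu_5,2t\nu_8\}$ for some odd
$t$, where $j:S^5\to\Sigma\HP^2$ is the inclusion. The class $\Sigma^\infty h$
does not generate a direct summand of $\pi_{11}^S(\HP^2)\cong\Z/16\oplus\Z/4$.
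\item[\rm(2)] At the prime $3$, the class $\Sigma^kh$ generates
$\pi_{11+k}(\Sigma^k\HP^2)\cong\Z/9$ for all $k\ge1$ with $k\ne4$.
\end{itemize}
\end{cor}

\begin{proof}
Every $h_n$ has order $72$, and $\Z/16\oplus\Z/4$ has no summand $\Z/8$. This
gives everything except the bracket. At the prime $2$, the space $\Sigma\HP^2$
is the cone of $\nu_5$, and $\{j,\nu_5,2\nu_8\}$ contains a coextension $v$ of
$2\nu_8$, up to sign. Since $p_*v=\pm2\nu_9$, the class $v$ generates $\Z/8$.
Hence $\Sigma h=tv\in\{j,\nu_5,2t\nu_8\}$ for some odd $t$.
\end{proof}

\begin{thebibliography}{10}
\bibitem{Adams} J.~F.~Adams, On the groups $J(X)$, IV, \emph{Topology}
\textbf{5} (1966), 21--71.
\bibitem{Gray} B.~Gray, On the homotopy groups of mapping cones,
\emph{Proc. London Math. Soc.} (3) \textbf{26} (1973), 497--520.
\bibitem{HK} S.~Hasui and D.~Kishimoto, $p$-local stable cohomological rigidity
of quasitoric manifolds, arXiv:1605.03522.
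\bibitem{Liu} A.~Liulevicius, A theorem in homological algebra and stable
homotopy of projective spaces, \emph{Trans. Amer. Math. Soc.} \textbf{109}
(1963), 540--552.
\bibitem{Segal} D.~M.~Segal, On the stable homotopy of quaternionic and complex
projective spaces, \emph{Proc. Amer. Math. Soc.} \textbf{25} (1970), 838--841.
\bibitem{Toda} H.~Toda, \emph{Composition Methods in Homotopy Groups of
Spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.
\bibitem{GW} G.~W.~Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts
in Math. 61, Springer, 1978.
\bibitem{YMW} J.~Yang, J.~Mukai and J.~Wu, On the homotopy groups of the
suspended quaternionic projective plane and applications, \emph{Algebr. Geom.
Topol.} \textbf{25} (2025), 2981--3033. Theorem numbers refer to
arXiv:2301.06776.
\bibitem{Zhu} Z.~Zhu, The unstable homotopy groups of 2-cell complexes,
arXiv:2410.20416.
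\bibitem{ZJ} Z.~Zhu and T.~Jin, The relative James construction and its
application to homotopy groups, arXiv:2402.07072.
\end{thebibliography}

\end{document}
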